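# Policy Gradient for Mixed $\mathcal H_2/\mathcal H_\infty$ Control: Implicit Regularization without Preconditioning and Global Linear Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mixed $\mathcal H_2/\mathcal H_\infty$ state-feedback design, the cost can stay finite up to the boundary of the robustness constraint, so descent alone does not preserve feasibility. Zhang, Hu and Başar showed that the natural policy gradient and Gauss–Newton methods nevertheless remain feasible and converge at a globally sublinear rate. They left vanilla policy gradient (PG) open. We prove that when the disturbance excites every state, vanilla PG with a constant stepsize preserves the $\mathcal H_\infty$ constraint and converges *linearly* from *every* feasible gain $K_0$. A stepsize of order $(1+\|\nabla\mathcal J(K_0)\|_F)^{-3}$ suffices, and the exponent $3$ is optimal. Armijo backtracking also converges linearly. Without excitation, PG can fail for every constant stepsize. For the two preconditioned methods we need no excitation: we prove a global contraction in the positive semidefinite order, on a stepsize range that is twice the original one and cannot be enlarged. The convergence results hold in both discrete and continuous time.

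## 1 Introduction

Policy optimization (PO) designs a controller by local search over its parameters. For the linear quadratic regulator (LQR), the cost diverges at the boundary of the stabilizing set, so small descent steps never destabilize the system [2, 3]. This mechanism is lost under an $\mathcal H_\infty$ constraint, as in mixed $\mathcal H_2/\mathcal H_\infty$ design and its special case, risk-sensitive (LEQG) control.

Zhang, Hu and Başar [1] proposed three methods for this problem: PG, natural PG (NPG) and Gauss–Newton (GN). They proved that NPG and GN are *implicitly regularized*, meaning that the iterates stay feasible without projection. They obtained a global $O(1/N)$ rate for the averaged squared natural gradient, and local linear rates when the disturbance matrix has full row rank. Their argument does not cover PG, although this is the method that zeroth-order estimation implements directly. In one of their experiments, PG left the feasible set even with stepsize $10^{-7}$. They asked whether some constant stepsize makes PG both feasible and globally convergent [1, §§7.1, 8].

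We answer this question and strengthen the results for the other two methods.

1. **Vanilla PG.** Although the cost is not a barrier, the norm of its gradient is. A weighted sum of the two decreases along PG. This gives implicit regularization and global linear convergence, even with inexact gradients (Theorems 4.1 and 4.3).
2. **NPG and GN.** Both methods contract the error in the value matrix from the first iteration on. The only assumption is that the optimal gain exists (Theorems 4.2 and 4.4).
3. **Sharpness.** The stepsize conditions cannot be improved in general, and the excitation assumption for PG cannot be dropped (Proposition 4.5).

### Related Work

**PO for mixed design and games.** The closest global rate is due to Cui, Başar and Jiang [4]. They prove linear convergence of the trace of the value matrix for policy iteration, which is GN with stepsize $1/2$. Wu et al. [5] prove a linear rate for nested NPG in finite-horizon games and give references for continuous-time versions of [4]. Projection-free preconditioned methods for games are studied in [6]. Pai et al. [7] show that stationary points of continuous-time mixed design are globally optimal under a full-rank disturbance. We know of no earlier global guarantee for vanilla PG on this problem.

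**Landscape.** The entropy form of the cost is classical [15]. Our construction of inward directions follows the use of convex reparametrizations in [7, 8, 9]. Liu [10] shows that LQR gradient flows with rank-deficient excitation can hit the stability boundary in finite time. Proposition 4.5(ii) exhibits that phenomenon for mixed design and for every constant stepsize.

**Generalized smoothness.** Li et al. [11] analyze gradient descent by bounding gradients along the trajectory. Their nonconvex argument needs the Hessian to grow subquadratically in the gradient, whereas here the growth is cubic. We use instead that the *negative* curvature grows only linearly, as for primal lower nice functions [12, 13]. The finite-length argument in §5.3 is standard [14].

**Notation.** We write $\|\cdot\|$ for the operator norm, $\langle X,Y\rangle=\operatorname{tr}(X^\top Y)$, and $X^{\mathsf H}$ for the conjugate transpose. For a sequence $x=(x_t)_{t\ge0}$, $\|Mx\|_2^2=\sum_t|Mx_t|^2$. The symbol $\oint$ denotes the mean over $z=e^{\mathrm i\theta}$. The constants $c,c_0,c_1,\dots$, and those hidden in $\lesssim$ and $\asymp$, are positive and depend only on the problem data, not on the initial gain. The value of $c$ may change from line to line.

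## 2 Preliminaries

### 2.1 Mixed $\mathcal H_2/\mathcal H_\infty$ Control Synthesis

Consider $x_{t+1}=Ax_t+Bu_t+Dw_t$ with $w_t\in\mathbb R^{n_w}$ and $u_t=-Kx_t$. Fix weights $Q=C^\top C$ and $R\succ0$, and a level $\gamma>0$. Put
$$W=DD^\top,\quad A_K=A-BK,\quad Q_K=Q+K^\top RK,\quad G_K(z)=(zI-A_K)^{-1}D.$$
With $\mathcal T(K)=Q_K^{1/2}G_K$, the feasible set is
$$\mathcal K=\{K:\ \rho(A_K)<1,\ \|\mathcal T(K)\|_\infty<\gamma\}.$$
For a symmetric $P$ with $S:=\gamma^2I-D^\top PD\succ0$, define
$$N=DS^{-1}D^\top,\quad \Theta=I+NP=(I-\gamma^{-2}WP)^{-1},\quad \tilde P=P\Theta,\quad H=R+B^\top\tilde PB,$$
and $\mathcal R(K,P)=Q_K+A_K^\top\tilde PA_K-P$. The matrices $N,\tilde P,H$ are nondecreasing in $P$. For $\tilde P$, this follows from $x^\top\tilde Px=\max_w\{(x+Dw)^\top P(x+Dw)-\gamma^2|w|^2\}$.

**Lemma 2.1 (Bounded Real Lemma; [16, Theorem 21.12], [1, §2.3]).** *A gain $K$ lies in $\mathcal K$ if and only if some $P\succ0$ satisfies $S\succ0$ and $\mathcal R(K,P)\prec0$. In that case, $\mathcal R(K,P)=0$ has a unique solution $P_K\succeq0$ for which $S\succ0$ and $\hat A_K:=\Theta A_K$ is stable.*

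A subscript $K$ on $N,\Theta,\tilde P,H$ means evaluation at $P_K$. The problem is to minimize over $\mathcal K$ the cost analyzed in [1],
$$\mathcal J(K)=f(P_K),\qquad f(P)=-\gamma^2\log\det(I-\gamma^{-2}D^\top PD).$$
The function $f$ is convex and nondecreasing, with gradient $\gamma^2N$. By [1, §3.1],
$$\nabla\mathcal J(K)=2E_K\Delta_K,\qquad E_K=RK-B^\top\tilde P_KA_K,\qquad \Delta_K=\gamma^2\sum_{t\ge0}\hat A_K^tN_K(\hat A_K^\top)^t.$$

### 2.2 Assumptions

**Assumption 2.2 (Solvability).** There is a $K^*\in\mathcal K$ with $E_{K^*}=0$.

The convergence theorems of [1] presuppose such a gain, and we assume it throughout. It exists whenever $\mathcal K\neq\emptyset$ and $(A,C)$ is detectable [17, Ch. 3]. A subscript $*$ means evaluation at $K^*$. The next assumption is used only for PG.

**Assumption 2.3 (Excitation).** There is a $\mu>0$ such that $\Sigma_K:=\sum_{t\ge0}A_K^tW(A_K^\top)^t\succeq\mu I$ for all $K\in\mathcal K$.

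This holds if $W\succ0$, and hence for LEQG. It also holds for matched disturbances, that is, when $\operatorname{Im}B\subseteq\operatorname{Im}D$ and $(A,D)$ is controllable (see §B.2).

## 3 Landscape and Algorithms

### 3.1 Optimization Landscape

For stabilizing $K$ and $|z|=1$, let $\Pi_K=I-\gamma^{-2}G_K^{\mathsf H}Q_KG_K$. Write $\Pi_K'[V]$ for its derivative in $K$ along $V$. On $\mathcal K$, define
$$\mathfrak m(K)=1-\gamma^{-2}\|\mathcal T(K)\|_\infty^2,\qquad b(K)=\oint\operatorname{tr}\Pi_K^{-1},\qquad \Gamma(K)=\sqrt{1+\|\nabla\mathcal J(K)\|_F^2}.$$
Here $\mathfrak m(K)=\min_z\lambda_{\min}(\Pi_K)$ is the robustness margin. The results of this subsection are proved in Appendix B.

**Lemma 3.1 (Entropy Formula).** *For $K\in\mathcal K$, we have $\mathcal J(K)=-\gamma^2\oint\log\det\Pi_K$ and $\Delta_K\succeq\Sigma_K$.*

**Lemma 3.2 (Inward Directions).** *Under Assumption 2.3:*

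1. *The closure $\overline{\mathcal K}$ is compact and consists of stabilizing gains.*
2. *For each $\bar K\in\overline{\mathcal K}$, there are $U$ and $\epsilon>0$ such that $\Pi_K+\Pi_K'[U]\succeq\epsilon I$ on the unit circle for all $K$ near $\bar K$.*

**Proposition 3.3 (The Gradient is a Barrier).** *Under Assumption 2.3, all $K,K'\in\mathcal K$ satisfy*
$$\Gamma(K)\asymp b(K),\qquad \mathfrak m(K)^{-1/2}\lesssim b(K)\lesssim\mathfrak m(K)^{-1},\tag{3.1}$$
$$-c\,b(K)\,I\preceq\nabla^2\mathcal J(K)\preceq c\,b(K)^3I,\tag{3.2}$$
$$\mathcal J(K')\ge\mathcal J(K)+\langle\nabla\mathcal J(K),K'-K\rangle-c\,b(K)\|K'-K\|_F^2.\tag{3.3}$$
*Moreover, with $\bar K,U,\epsilon$ as in Lemma 3.2, every $K\in\mathcal K$ near $\bar K$ satisfies*
$$-\langle\nabla\mathcal J(K),U\rangle\ge\gamma^2\big(\epsilon\,b(K)-n_w\big).\tag{3.4}$$

### 3.2 Policy Optimization Algorithms

We study the three updates of [1]:
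$$\begin{aligned}
\textbf{PG:}&\quad K'=K-\eta\nabla\mathcal J(K),\\
\textbf{NPG:}&\quad K'=K-2\eta E_K,\\
\textbf{GN:}&\quad K'=K-2\eta H_K^{-1}E_K.
\end{aligned}$$
To treat the last two together, let $h=\|H_{K_0}\|$ and write
$$K'=K-2sM^{-1}E_K,\tag{3.5}$$
where $(s,M)=(\eta h,\,hI)$ for NPG and $(s,M)=(\eta,\,H_K)$ for GN.

## 4 Theoretical Results

### 4.1 Implicit Regularization

**Theorem 4.1 (Implicit Regularization of PG).** *Under Assumption 2.3, there are $\lambda,c_0,c_1>0$, depending only on the problem data, with the following property. Let $K_0\in\mathcal K$ and $K_{n+1}=K_n-\eta_n(\nabla\mathcal J(K_n)+\xi_n)$, where*
$$0<\eta_n\le c_0\Gamma(K_n)^{-3},\qquad \|\xi_n\|_F\le\tfrac14\min\{1,\|\nabla\mathcal J(K_n)\|_F\}.\tag{4.1}$$
*Then every $K_n$ lies in $\mathcal K$, the sequence $\mathcal J(K_n)+\lambda\Gamma(K_n)$ is nonincreasing, and*
$$\mathcal J(K_{n+1})\le\mathcal J(K_n)-\tfrac{\eta_n}2\|\nabla\mathcal J(K_n)\|_F^2,\qquad \Gamma(K_n)\lesssim\Gamma(K_0),\qquad \mathfrak m(K_n)\gtrsim\mathfrak m(K_0)^2.\tag{4.2}$$
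*Every constant stepsize $0<\eta\le c_1\Gamma(K_0)^{-3}$ satisfies the stepsize condition in (4.1) for all $n$.*

*Proof sketch.* Along the gradient flow, (3.1) and the lower bound in (3.2) give
$$\dot\Gamma=-\Gamma^{-1}\nabla^2\mathcal J[\nabla\mathcal J,\nabla\mathcal J]\le c\|\nabla\mathcal J\|_F^2=-c\,\dot{\mathcal J}.$$
So $\Gamma$ can grow by at most a multiple of the decrease in cost. By (3.1), a bound on $\Gamma$ keeps the gain away from the boundary. The full proof, for discrete steps, is in §5.1.

**Theorem 4.2 (Implicit Regularization of NPG and GN).** *Let $K_0\in\mathcal K$. Take $0<\eta<1/\|H_{K_0}\|$ for NPG, or $0<\eta<1$ for GN. Then $K_n\in\mathcal K$ and $P_{K_{n+1}}\preceq P_{K_n}$ for all $n$.*

### 4.2 Global Convergence

Lemma 5.2 will show that $K^*$ is a global minimizer. Write $e_n=\mathcal J(K_n)-\mathcal J(K^*)$.

**Theorem 4.3 (Global Linear Convergence of PG).** *Let Assumption 2.3 hold and let $K_0\in\mathcal K$.*

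*(i) Under (4.1), $e_{n+1}\le(1-c_2\eta_n)e_n$. In particular, a constant stepsize $0<\eta\le c_1\Gamma(K_0)^{-3}$ gives*
$$\|K_n-K^*\|_F^2\lesssim e_n\le(1-c_2\eta)^ne_0.$$

*(ii) With $\eta_n=c_0\Gamma(K_n)^{-3}$, an accuracy $\varepsilon<e_0$ is reached in $O\big(1+\Gamma(K_0)e_0+\log(e_0/\varepsilon)\big)$ iterations.*

*(iii) Fix any $\bar\eta>0$ and $\sigma\in(0,\frac12]$, and use exact gradients. Let $\eta_n$ be the largest of $\bar\eta,\bar\eta/2,\bar\eta/4,\dots$ for which $K_{n+1}\in\mathcal K$ and $e_{n+1}\le e_n-\sigma\eta_n\|\nabla\mathcal J(K_n)\|_F^2$. Then $\inf_n\eta_n>0$, and $e_n\to0$ and $K_n\to K^*$ linearly.*

**Theorem 4.4 (Global Linear Convergence of NPG and GN).** *In the setting of Theorem 4.2, with $D$ arbitrary,*
$$0\preceq P_{K_{n+1}}-P_*\preceq q\,(P_{K_n}-P_*)\quad\text{for all }n\ge0,\qquad q=\frac{\Lambda}{\Lambda+4s(1-s)}<1.$$
*Here $\Lambda$ is given explicitly in (5.10); it depends on $K_0$ but not on $\eta$. Consequently $e_{n+1}\le qe_n$, and $K_n\to K^*$ linearly. For GN with $\eta=1/2$, we also have $\|P_{K_{n+1}}-P_*\|=O(\|P_{K_n}-P_*\|^2)$.*

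**Proposition 4.5 (Sharpness).**

*(i) There is a system with $W\succ0$, and feasible gains $K_0$ with $\Gamma(K_0)\to\infty$, such that one PG step leaves $\mathcal K$ whenever $\eta\ge20\,\Gamma(K_0)^{-3}$.*

*(ii) There is a system satisfying Assumption 2.2, with $\operatorname{rank}D=1$, and a $K_0\in\mathcal K$ from which PG leaves $\mathcal K$ for every constant $\eta>0$.*

*(iii) There is a system on which NPG and GN fail to converge for $s=1$ and leave $\mathcal K$ for every $s>1$.*

## 5 Proofs of Main Results

### 5.1 Proof of Theorem 4.1

Consider one step $K'=K-\eta d$, where $g=\nabla\mathcal J(K)$, $d=g+\xi$ and $\Gamma=\Gamma(K)$.

**Feasibility.** By (4.1) and (3.1), $\|K'-K\|_F\le2c_0\Gamma^{-2}\lesssim c_0\mathfrak m(K)$. By Lemma 3.2, some compact neighborhood of $\overline{\mathcal K}$ consists of stabilizing gains. There, $\Pi_K$ is Lipschitz in $K$, uniformly in $z$. For small $c_0$, each $K''$ on the segment $[K,K']$ is therefore stabilizing and satisfies
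$$\Pi_{K''}\succeq\Pi_K-\tfrac12\mathfrak m(K)I\succeq\tfrac12\Pi_K.$$
Thus $K''\in\mathcal K$ and $b(K'')\le2b(K)$. By (3.1) and (3.2), there is a constant $c_3$, independent of $c_0$, such that
$$-c_3\Gamma I\preceq\nabla^2\mathcal J\preceq c_3\Gamma^3I\quad\text{on }[K,K'].$$
Decrease $c_0$ so that $c_0c_3\le1/4$.

**The cost.** We have $\langle g,d\rangle\ge\frac34\|g\|_F^2$ and $\|d\|_F\le\frac54\|g\|_F$. Taylor's theorem gives
$$\mathcal J(K')-\mathcal J(K)\le-\eta\big(\tfrac34-\tfrac18\cdot\tfrac{25}{16}\big)\|g\|_F^2\le-\tfrac\eta2\|g\|_F^2.$$

**The gradient.** Let $g'=\nabla\mathcal J(K')$. Use an orthonormal eigenbasis of the Hessian averaged over the segment, with eigenvalues $a_i$. Then $g_i'=g_i-\eta a_id_i$, so
$$(g_i')^2-g_i^2=\eta a_i\big(-2d_i^2+2\xi_id_i+\eta a_id_i^2\big).$$
Since $\eta|a_i|\le1$, the right side is at most $\eta a_i\xi_i^2$ when $a_i\ge0$. It is at most $\eta|a_i|(4d_i^2+\xi_i^2)$ when $a_i<0$. Summing, and using $\Gamma^2\|\xi\|_F^2\le\|g\|_F^2/8$, we get
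$$\Gamma(K')^2-\Gamma^2\le\eta c_3\Gamma\big(4\|d\|_F^2+\Gamma^2\|\xi\|_F^2\big)\le7\eta c_3\Gamma\|g\|_F^2.$$
Hence
$$\Gamma(K')-\Gamma\le\tfrac72\eta c_3\|g\|_F^2\le7c_3\big(\mathcal J(K)-\mathcal J(K')\big).$$
This is the claimed monotonicity, with $\lambda=1/(7c_3)$.

**Induction.** Lemma 3.1 and $-\log x\le1/x$ give $0\le\mathcal J\le\gamma^2b\lesssim\Gamma$ on $\mathcal K$. If the first $n$ steps satisfy (4.1), then
$$\Gamma(K_n)\le\Gamma(K_0)+\mathcal J(K_0)/\lambda\le c_4\Gamma(K_0).$$
The margin bound follows from (3.1). With $c_1=c_0c_4^{-3}$, any $\eta\le c_1\Gamma(K_0)^{-3}$ satisfies (4.1) at the next step too. ∎

### 5.2 Proof of Theorem 4.2

We use exact versions of the cost difference bounds of [1].

**Lemma 5.1 (Cost Difference Identities).** *Let $K,K'\in\mathcal K$, $V=K'-K$ and $Z=P_{K'}-P_K$. With unprimed quantities evaluated at $K$ and primed ones at $K'$,*
$$\hat A'=\hat A-\Theta BV+NZ\hat A',\qquad E'=E+HV-B^\top\Theta^\top Z\hat A',\tag{5.1}$$
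$$Z=\hat A^\top Z\hat A'+V^\top E'+E^\top V,\tag{5.2}$$
$$Z-\hat A'^\top Z\hat A'=V^\top E+E^\top V+V^\top HV-\hat A'^\top ZNZ\hat A'.\tag{5.3}$$

*Proof.* From $\Theta^{-1}=I-\gamma^{-2}WP$ and $\gamma^{-2}\Theta W=N$, we obtain
$$\Theta'-\Theta=NZ\Theta',\qquad \tilde P'-\tilde P=\Theta^\top Z\Theta'.$$
These give (5.1). The two Riccati equations can be written as
$$P'=Q+K^\top RK'+A_K^\top\tilde P'A_{K'}+V^\top E',\qquad P=Q+K^\top RK'+A_K^\top\tilde PA_{K'}-E^\top V.$$
Their difference is (5.2). Eliminating $\hat A$ and $E'$ from (5.2) by means of (5.1) gives (5.3). ∎

Now suppose $K\in\mathcal K$ and $P_K\preceq P_{K_0}$, so that $H_K\preceq M\preceq hI$. Let $K'$ be given by (3.5), and put $V=K'-K$ and $\vartheta=4s(1-s)\in(0,1]$. Then
$$\mathcal R(K',P_K)=V^\top E+E^\top V+V^\top HV\preceq-\vartheta E^\top M^{-1}E=-\tfrac{1-s}{s}V^\top MV.\tag{5.4}$$
We make this strict using the perturbation of [1, §5.1]. Let $\bar P\succ0$ solve $\bar P-\hat A^\top\bar P\hat A=I$. Then
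$$\mathcal R(K',P_K+\alpha\bar P)=\mathcal R(K',P_K)+\alpha\big[(\hat A-\Theta BV)^\top\bar P(\hat A-\Theta BV)-\bar P\big]+O(\alpha^2).$$
By Young's inequality, the bracket is at most $-\frac12I+aV^\top V$, for some $a$ independent of $\alpha$. By (5.4), the whole expression is negative definite for small $\alpha>0$. The condition $S\succ0$ persists for small $\alpha$, so Lemma 2.1 gives $K'\in\mathcal K$.

Summing (5.3) along $x_t=\hat A_{K'}^tx_0$ now yields
$$x_0^\top(P_K-P_{K'})x_0\ge\vartheta\|M^{-1/2}E_Kx\|_2^2+\|N_K^{1/2}Z\hat A_{K'}x\|_2^2.\tag{5.5}$$
Thus $P_{K'}\preceq P_K$, and the theorem follows by induction. ∎

### 5.3 Proof of Theorem 4.3

The next two lemmas do not use Assumption 2.3. For $K\in\mathcal K$, write $\delta=K-K^*$ and $X=P_K-P_*$. Lemma 5.1, applied to the pair $(K^*,K)$, gives
$$H_*\delta=E_K+B^\top\Theta_*^\top X\hat A_K,\qquad X=\hat A_*^\top X\hat A_K+\delta^\top E_K.\tag{5.6}$$

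**Lemma 5.2 (Optimality).** *Every $K\in\mathcal K$ satisfies $X\succeq\delta^\top H_*\delta$. If $E_K=0$, then $K=K^*$.*

*Proof.* Run GN with $\eta=1/2$ from $K$. The matrices $P_{K_n}$ decrease to some $P_\infty$, and $E_{K_n}\to0$ by (5.5). The gains are bounded, since $K_n^\top RK_n\preceq P_{K_n}$. Along a subsequence, $\hat A_{K_n}\to\hat A_\infty$ with $\rho(\hat A_\infty)\le1$. By (5.6),
$$P_\infty-P_*=\hat A_*^\top(P_\infty-P_*)\hat A_\infty.$$
As $\rho(\hat A_*)\rho(\hat A_\infty)<1$, we conclude that $P_\infty=P_*$. Hence $X\succeq0$.

Completing the square with $E_*=0$ gives
$$X=\delta^\top H_*\delta+A_K^\top(\tilde P_K-\tilde P_*)A_K\succeq\delta^\top H_*\delta.$$
If $E_K=0$, then (5.6) forces $X=0$, and so $\delta=0$. ∎

Define
$$\tau=\sum_{j\ge0}\|\hat A_*^j\Theta_*BH_*^{-1/2}\|,\qquad \kappa_K=\|H_*^{-1/2}\|+\tau\|K-K^*\|.$$

**Lemma 5.3 (Global Gradient Dominance).** *For $K,K'\in\mathcal K$ and $x_t=\hat A_{K'}^tx_0$,*
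$$\sqrt{x_0^\top(P_{K'}-P_*)x_0}\le\kappa_K\|E_Kx\|_2+\|H_*^{1/2}(K'-K)x\|_2+\tau\|X\|\,\|(\hat A_{K'}-\hat A_K)x\|_2.\tag{5.7}$$
*Moreover,*
$$\mathcal J(K)-\mathcal J(K^*)\le\kappa_K^2\operatorname{tr}(E_K\Delta_KE_K^\top)=\tfrac12\kappa_K^2\langle E_K,\nabla\mathcal J(K)\rangle.\tag{5.8}$$

*Proof.* Let $r_t=x_{t+1}-\hat A_Kx_t$ and $y_t=X\hat A_Kx_t=Xx_{t+1}-Xr_t$. The second identity in (5.6) gives
$$y_t=\hat A_*^\top y_{t+1}+\delta^\top E_Kx_{t+1}-Xr_t.$$
Unroll this recursion and insert it into the first identity:
$$H_*^{1/2}\delta x_t=H_*^{-1/2}E_Kx_t+\sum_{j\ge0}\big(\hat A_*^j\Theta_*BH_*^{-1/2}\big)^\top\big(\delta^\top E_Kx_{t+j+1}-Xr_{t+j}\big).$$
The triangle inequality in $\ell_2$ gives
$$\|H_*^{1/2}\delta x\|_2\le\kappa_K\|E_Kx\|_2+\tau\|X\|\|r\|_2.$$
On the other hand, (5.3) for the pair $(K^*,K')$ gives
$$x_0^\top(P_{K'}-P_*)x_0\le\|H_*^{1/2}(K'-K^*)x\|_2^2.\tag{5.9}$$
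These two bounds prove (5.7).

For (5.8), take $K'=K$, square (5.7), and sum over the columns $x_0$ of $\gamma N_K^{1/2}$. The left side becomes $\gamma^2\operatorname{tr}(N_KX)$, which is at least $\mathcal J(K)-\mathcal J(K^*)$ by convexity of $f$. ∎

Now let Assumption 2.3 hold, and put $g_n=\nabla\mathcal J(K_n)$. On $\mathcal K$, $\kappa_K$ is bounded and $\Delta_K\succeq\mu I$. Therefore (5.8) gives
$$\|g_n\|_F^2\ge2c_2e_n.$$
Also, $K^*$ is the only stationary point, by Lemma 5.2. We may assume that no iterate equals $K^*$.

In all three parts, $e_n-e_{n+1}\ge\sigma\eta_n\|g_n\|_F^2$, with $\sigma=1/2$ in (i) and (ii). It follows that $e_{n+1}\le(1-2\sigma c_2\eta_n)e_n$, and that
$$\sqrt{e_n}-\sqrt{e_{n+1}}\ge\frac{\sigma\eta_n\|g_n\|_F^2}{2\sqrt{e_n}}\gtrsim\sigma\|K_{n+1}-K_n\|_F.$$
Hence $K_n$ converges to some $\bar K\in\overline{\mathcal K}$, with $\|K_n-\bar K\|_F\lesssim\sqrt{e_n}/\sigma$.

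**(i)** The margin bound in (4.2) gives $\bar K\in\mathcal K$. For a constant stepsize, $e_n\to0$. So $\bar K$ is a minimizer, and it equals $K^*$.

**(ii)** A step with $\|g_n\|_F\ge1$ lowers the cost by at least $c/\Gamma(K_n)\gtrsim1/\Gamma(K_0)$. There are thus $O(\Gamma(K_0)e_0)$ such steps. Every other step has $\eta_n\ge c_0/3$ and contracts $e_n$ by a fixed factor.

**(iii)** By Theorem 4.1, $\eta_n\ge\min\{\bar\eta,\frac12c_0\Gamma(K_n)^{-3}\}$. It therefore suffices to prove that $\bar K\in\mathcal K$.

Suppose not. Then $\mathfrak m(K_n)\to0$, so (3.1) gives $\|g_n\|_F\to\infty$ and $b(K_n)\asymp\|g_n\|_F$ for large $n$. Put $\nu_n=g_n/\|g_n\|_F$, $\ell_n=\eta_n\|g_n\|_F$ and $r_n=\|K_n-\bar K\|_F>0$. Then
$$K_n-\bar K=\sum_{j\ge n}\ell_j\nu_j.$$
By (3.4), $\liminf_j\langle\nu_j,-U\rangle>0$. Pairing the last display with $-U$ shows that $\sum_{j\ge n}\ell_j\le ar_n$ for some $a$ and all large $n$.

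Next, apply (3.3) at $K=K_j$, divide by $\|g_j\|_F$, and pass to the limit. Every limit point $\nu$ of $(\nu_j)$ satisfies
$$\langle\nu,K'-\bar K\rangle\le c\|K'-\bar K\|_F^2\qquad\text{for all }K'\in\mathcal K.$$
Let $\epsilon_n$ be the supremum, over $j\ge n$, of the distance from $\nu_j$ to the set of limit points. Then $\epsilon_n\to0$. Taking $K'=K_n$ gives
$$r_n^2=\sum_{j\ge n}\ell_j\langle\nu_j,K_n-\bar K\rangle\le ar_n(\epsilon_nr_n+cr_n^2)=o(r_n^2),$$
a contradiction. ∎

### 5.4 Proof of Theorem 4.4

Let $p=\|P_{K_0}\|$, $\beta=\|N_{K_0}\|$ and $\varrho=\lambda_{\min}(R)$. Consider one step from $K=K_n$ to $K'$, with $V$ and $Z$ as in Lemma 5.1. Theorem 4.2 and Lemma 5.2 give $H_*\preceq M\preceq hI$ and
$$\|X\|\le p,\qquad\|N_K\|\le\beta,\qquad\|\Theta_K\|\le1+\beta p,\qquad\kappa_K\le\varrho^{-1/2}(1+\tau\sqrt p).$$
Fix $x_0$, let $x_t=\hat A_{K'}^tx_0$, and define $\omega\ge0$ by $\vartheta\omega^2=x_0^\top(P_K-P_{K'})x_0$. By (5.5),
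$$\|E_Kx\|_2\le\sqrt h\,\omega,\qquad\|M^{1/2}Vx\|_2\le2\omega,\qquad\|N_K^{1/2}Z\hat A_{K'}x\|_2\le\omega.$$
By (5.1), $\hat A_{K'}-\hat A_K=-\Theta_KBV+N_KZ\hat A_{K'}$. Substituting into (5.7) gives $x_0^\top(P_{K'}-P_*)x_0\le\Lambda\omega^2$, where
$$\sqrt\Lambda=\sqrt{h/\varrho}\,(1+\tau\sqrt p)+2+\tau p\Big(\sqrt\beta+2(1+\beta p)\|B\|/\sqrt\varrho\Big).\tag{5.10}$$
Thus $\vartheta(P_{K'}-P_*)\preceq\Lambda(P_K-P_{K'})$, which rearranges to
$$P_{K'}\preceq qP_K+(1-q)P_*.$$
Since $f$ is convex and nondecreasing, $e_{n+1}\le qe_n$. Lemma 5.2 gives $\varrho\|K_n-K^*\|^2\le q^np$.

For GN with $\eta=1/2$,
$$H_K(K'-K^*)=B^\top(\tilde P_K-\tilde P_*)A_*=O(\|X\|).$$
Since $\hat A_{K_n}\to\hat A_*$, the sums $\sum_t\|\hat A_{K_n}^t\|^2$ are bounded in $n$. The quadratic rate now follows from (5.9). ∎

### 5.5 Proof of Proposition 4.5

In each example, $A$ is nilpotent, $C=0$, and $R=\gamma=1$, so Assumption 2.2 holds with $K^*=0$. Let
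$$\chi_K=\det(zI-A_K),\qquad\pi_K=|\chi_K|^2\big(1-\|KG_K\|^2\big).$$
A stabilizing $K$ is feasible exactly when $\pi_K>0$ on the circle. In that case, Lemma 3.1 and Jensen's formula give $\mathcal J(K)=-\oint\log\pi_K$.

**(i)** Take
$$A=\begin{bmatrix}0&0.3\\0&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\1\end{bmatrix},\qquad D=\begin{bmatrix}0.4&0\\0&1\end{bmatrix},\qquad K=(k_1,k_2).$$
Then $\chi_K=z^2+k_2z+0.3k_1$. With $d_\pm=1+0.6k_1-0.16k_1^2\pm2k_2$, direct computation gives
$$\pi_K=\tfrac{1+\cos\theta}2d_++\tfrac{1-\cos\theta}2d_--1.2k_1\sin^2\theta.$$
Feasibility requires $d_\pm>0$. These conditions are also sufficient near $\bar K=(-5/4,0)$, where $d_\pm=0$ and $\nabla d_\pm=(1,\pm2)$.

For feasible $K$ near $\bar K$, write $\pi_K=|f_0+f_1z+f_2z^2|^2$, with real coefficients, $f_0>0$, and no zeros in the closed unit disc (Fejér–Riesz). Then $f_0f_2=0.3k_1$ and $f_0+f_2=u:=\frac12(\sqrt{d_+}+\sqrt{d_-})$. Therefore
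$$\mathcal J=-2\log f_0=-2\log\frac{u+\sqrt{u^2-1.2k_1}}2.$$
Choose $K_0$ near $\bar K$ with $d_+=\epsilon^2$ and $d_-=4\epsilon^2$. As $\epsilon\downarrow0$,
$$-\epsilon\nabla\mathcal J(K_0)\to(3/2,\,1)/\sqrt6.$$
This limit has norm less than $1$, and its inner product with $(1,-2)$ is less than $-1/5$. Since $d_-$ is concave, for small $\epsilon$ we obtain
$$\Gamma(K_0)\le1/\epsilon,\qquad d_-(K_1)\le4\epsilon^2-\eta/(5\epsilon).$$
So $K_1\notin\mathcal K$ whenever $\eta\ge20\Gamma(K_0)^{-3}\ge20\epsilon^3$.

**(ii)** Start with
$$A=\begin{bmatrix}0&1&0\\0&0&1\\0&0&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\0\\1\end{bmatrix},\qquad D=\begin{bmatrix}0\\1\\0\end{bmatrix}.$$
Then $\chi_K=z^3+k_3z^2+k_2z+k_1$ and $\pi_K=|\chi_K|^2-|k_1+k_2z|^2$. Put $y=\chi_K(1)$ and $v=k_1+k_2$. Every feasible gain satisfies $|v|<y$.

*Local form of the cost.* The line $y=v=0$ consists of the gains $(-k,k,-1)$. On this line,
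$$\chi_K=(z-1)(z^2+k),\qquad\pi_K=2(1-\cos\theta)(1+2k\cos2\theta).$$
Let $\bar K$ be the point with $k=1/4$. As a polynomial in $\cos\theta$, $\pi_{\bar K}$ has a simple root at $1$. So near $\bar K$,
$$\pi_K=2(\zeta_K-\cos\theta)\,q_K(\cos\theta),$$
where $\zeta_K$ and $q_K$ are analytic in $K$, and $q_K>0$ on $[-1,1]$. Setting $\theta=0$ gives $\zeta_K=1+(y^2-v^2)/(2q_K(1))$. Near $\bar K$, stability is equivalent to $y>0$, so feasibility is equivalent to $|v|<y$.

Since $\oint\log(2\zeta-2\cos\theta)=\operatorname{arcosh}\zeta$, we obtain
$$\mathcal J=\phi-\psi\sqrt{y^2-v^2},$$
where $\phi=-\oint\log q_K$ and $\psi>0$ are analytic near $\bar K$. On the line, $\phi=-\oint\log(1+2k\cos2\theta)$ is even and strictly convex in $k$. Its derivative at $k=1/4$ is thus nonzero, so $dy,dv,d\phi$ are linearly independent at $\bar K$.

*Choice of coordinates.* A change of state coordinates replaces $K$ by $KT$ and leaves the cost unchanged. It can realize any inner product on the gains. The Gram matrix of $\nabla y,\nabla v,\nabla\phi$ at $\bar K$ can therefore be any positive definite matrix. Choose coordinates in which $\|\nabla\phi\|$ is large and, at $\bar K$,
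$$\langle\nabla y,\nabla v\rangle=\langle\nabla\phi,\nabla v\rangle=0,\quad\langle\nabla\phi,\nabla y\rangle=\tfrac32,\quad\psi\|\nabla y\|^2=\tfrac1{40},\quad\psi\|\nabla v\|^2=4.$$
Put $t=y/\sqrt{y^2-v^2}\ge1$. In a small neighborhood $\mathcal O$ of $\bar K$, a PG step reads
$$y'=y-\eta(a_1-a_2t),\qquad v'=v-\eta(a_3+a_4tv/y).$$
The coefficients depend on $K$ and satisfy $a_1\in[1,2]$, $a_2\in[0,\frac1{20}]$, $|a_3|\le\frac12$ and $a_4\in[3,5]$.

*The iteration.* Suppose that $K\in\mathcal O$ and that both $K$ and $K'$ are feasible. Consider two cases.

- If $y\ge10\eta$ and $|v|\le y/2$, then $t\le1.2$, and $|v'|\le\frac y2(1-3\eta/y)+\frac\eta2=\frac12(y-2\eta)\le y'/2$.
- If $y<10\eta$, then $t|v|/y\ge t-1$ gives $|v'|\ge\eta(3t-13.5)$, while $y'\le\eta(9+t/20)$. So $|v'|<y'$ forces $t<8$.

In both cases $y'\le y-\eta/2$, and $(y',v')$ again falls into one of the two cases. Moreover, $t<8$ bounds the gradient, so $\|K'-K\|_F\lesssim\eta\le2(y-y')$.

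Choose $K_0$ sufficiently close to $\bar K$, independently of $\eta$, with $v=0<y$. If all iterates were feasible, their total displacement would be $O(y(K_0))$, so by induction they would stay in $\mathcal O$. Then $y$ would drop by at least $\eta/2$ at every step, contradicting $y>0$.

**(iii)** Take the scalar system $A=B=0$, $D=1$, and any feasible $K_0\neq0$. Here $\mathcal K=(-1,1)$, and both updates are $K'=(1-2s)K$. ∎

## 6 Discussions

### 6.1 Stationary Points

By (5.8), every stationary point of $\mathcal J$ is a global minimizer, for *any* $D$. The additional stationary points in [1, §7.2] differ from $K^*$, but they attain the optimal cost. Without excitation, the obstacle for PG is therefore not suboptimal stationary points. Proposition 4.5(ii) shows that it can be loss of feasibility.

### 6.2 Structured and Output Feedback

The proof of Theorem 4.1 uses the state-feedback structure only through Lemma 3.2. Let $\mathcal V$ be a linear subspace of gains, such as a sparsity pattern or the gains realizable by static output feedback.

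**Corollary 6.1.** *Let $Q\succ0$ and $W\succ0$. For all but finitely many $\gamma$, Theorem 4.1 holds for the restriction of $\mathcal J$ to $\mathcal K\cap\mathcal V$, with gradients taken in $\mathcal V$. In particular, PG with a small constant stepsize stays feasible, and $\sum_n\|\nabla_{\mathcal V}\mathcal J(K_n)\|_F^2\le2\mathcal J(K_0)/\eta$.*

*Proof.* Since $Q\succ0$, the rank condition in §B.2 holds, and so does the first part of Lemma 3.2 for every $\gamma$. On $\mathcal V$, set $F(K)=\|\mathcal T(K)\|_\infty^2$ for stabilizing $K$, and $F=+\infty$ otherwise. Then $F$ is lower semicontinuous, semialgebraic, and locally Lipschitz on its domain. A lower semicontinuous semialgebraic function has finitely many Clarke critical values [18].

Suppose $\gamma^2$ is not one of them. If $F(\bar K)=\gamma^2$, then some $V\in\mathcal V$ satisfies $F(\bar K+tV)\le\gamma^2-t$ for small $t>0$. So $\Pi_{\bar K+tV}\succeq\gamma^{-2}tI$, and Taylor's theorem gives the second part of Lemma 3.2 with $U=tV$. If $F(\bar K)<\gamma^2$, take $U=0$. The arguments of §B.3 and §5.1 now apply within $\mathcal V$. ∎

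## 7 Concluding Remarks

Under excitation, all three methods of [1] are implicitly regularized and converge globally at a linear rate. Preconditioning removes the need for excitation, and it allows stepsizes that are not tied to the size of the initial gradient.

Several questions remain. Our PG constants come from compactness and are not explicit. Theorem 4.1 tolerates gradient errors, but we have not derived a sample complexity. For structured feedback, we obtain feasibility and stationarity, not global optimality.

## Appendix A: Results for Continuous Time

Let $\dot x=Ax+Bu+Dw$, with "stable" now meaning Hurwitz. Set $N=\gamma^{-2}W$, $\Theta=I$, $H=R$, and
$$\mathcal R(K,P)=A_K^\top P+PA_K+Q_K+PNP,\qquad\hat A_K=A_K+NP_K,\qquad E_K=RK-B^\top P_K.$$
By [1, Appendix A], Lemma 2.1 holds without the condition on $S$. The cost $\mathcal J(K)=\operatorname{tr}(P_KW)$ has gradient $2E_K\Delta_K$, where $\hat A_K\Delta_K+\Delta_K\hat A_K^\top+W=0$. By [15],
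$$\mathcal J(K)=-\frac{\gamma^2}{2\pi}\int_{\mathbb R}\log\det\Pi_K(\mathrm i\omega)\,d\omega.$$

**Theorem A.1.** *Let Assumption 2.2 hold.*

*(i) Theorems 4.2 and 4.4 hold for every $D$, with some finite $\Lambda$ depending on $K_0$ and $\eta$.*

*(ii) If $W\succ0$, then for each $\bar J$, Theorems 4.1 and 4.3 hold for all feasible $K_0$ with $\mathcal J(K_0)\le\bar J$. The constants also depend on $\bar J$.*

*Proof.* **(i)** Subtracting the Riccati equations gives, in place of Lemma 5.1,
$$\hat A'=\hat A-BV+NZ,\qquad E'=E+RV-B^\top Z,$$
$$\hat A^\top Z+Z\hat A'+V^\top E'+E^\top V=0,$$
$$\hat A'^\top Z+Z\hat A'+V^\top E+E^\top V+V^\top RV-ZNZ=0.$$
Use trajectories $x(t)=e^{\hat A't}x_0$ and $L_2$ norms. In §5.2, let $\bar P$ solve $\hat A^\top\bar P+\bar P\hat A=-I$. The bracket there becomes $-I-V^\top B^\top\bar P-\bar PBV$, so feasibility follows as before. We also obtain (5.5), with last term $\|N^{1/2}Zx\|_2^2$, and (5.9).

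For GN with $\eta=1/2$, the gains $K_{n+1}=R^{-1}B^\top P_{K_n}$ converge and $E_{K_n}\to0$. The limit $X_\infty=P_\infty-P_*$ solves $\hat A_*^\top X_\infty+X_\infty\hat A_\infty=0$, and hence vanishes. As in Lemma 5.2, $P_K\succeq P_*$ on $\mathcal K$, and $E_K=0$ only at $K^*$.

For Lemma 5.3, put $y=Xx$ and $r=(\hat A_{K'}-\hat A_K)x$. Then
$$R\delta x=E_Kx+B^\top y,\qquad-\dot y=\hat A_*^\top y+\delta^\top E_Kx-Xr.$$
Solving for $y$ backward in time gives (5.7), with $\tau=\int_0^\infty\|e^{\hat A_*t}BR^{-1/2}\|\,dt$. Taking $K'=K$ and summing over the columns of $D$ gives (5.8).

Finally,
$$K_{n+1}-K^*=(I-2sM^{-1}R)(K_n-K^*)+2sM^{-1}B^\top(P_{K_n}-P_*),$$
where $\|I-2sM^{-1}R\|<1$. So $\kappa_{K_n}$ is bounded, and the argument of §5.4 gives the contraction of $P_{K_n}-P_*$. The same recursion then gives linear convergence of $K_n$. For GN with $\eta=1/2$, it combines with (5.9) to give the quadratic rate.

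**(ii)** Let $\mathcal L=\{K\in\mathcal K:\mathcal J(K)\le\bar J\}$. On $\mathcal L$, $P_K$ is bounded, so the Riccati equation gives $\|K\|^2\lesssim1+\|K\|$. Thus $\mathcal L$ is bounded, and
$$\lambda_{\min}(\Delta_K)\ge\lambda_{\min}(W)/(2\|\hat A_K\|)\gtrsim1.$$
Suppose $\bar K\in\overline{\mathcal L}$ and $A_{\bar K}v=\mathrm i\omega v$. The limiting Riccati equation gives $Cv=0$ and $\bar Kv=0$, so $Av=\mathrm i\omega v$. From $\hat A_*^\top P_*+P_*A+Q=0$ we get $P_*v=0$. Then $A_*v=\mathrm i\omega v$, and so $v=0$. Hence $\overline{\mathcal L}$ has a compact neighborhood $\mathcal C$ of stabilizing gains.

The construction of inward directions in §B.2 applies on $\overline{\mathcal L}$. Use the certificates $P=P_K+\alpha\bar P$, which are bounded if $\alpha$ is small enough for each $K$. With $Y=P^{-1}$, replace (B.1) by
$$\begin{bmatrix}A_KY+YA_K^\top+\gamma^{-2}W&YC_K^\top\\C_KY&-I\end{bmatrix}\prec0.$$

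On $\mathcal C$, the matrix $I-\Pi_K$ and its derivatives in $K$ are $O(\omega^{-2})$. Choose $\Omega>1$ so that $\Pi_K\succeq I/2$ for $|\omega|\ge\Omega-1$. The frequencies $|\omega|\ge\Omega$ then contribute a smooth term with bounded derivatives to $\mathcal J$. Define $b$ by integrating over $[-\Omega,\Omega]$. The proof in §B.3 gives (3.2) on $\mathcal K\cap\mathcal C$, and (3.1), (3.3) and (3.4) on $\mathcal L$, with different constants. This is all that §5.1 and §5.3 use, and descent keeps the iterates in $\mathcal L$. ∎

## Appendix B: Supplementary Proofs

### B.1 Proof of Lemma 3.1

Evaluate $S$ at $P_K$ and let $L=S^{-1}D^\top P_KA_K$, so that $\hat A_K=A_K+DL$. For $x^+=A_Kx+Dw$, the Riccati equation gives
$$\gamma^2|w|^2-x^{\mathsf H}Q_Kx+x^{\mathsf H}P_Kx-(x^+)^{\mathsf H}P_Kx^+=(w-Lx)^{\mathsf H}S(w-Lx).$$
Take $x=G_K(z)w$ with $|z|=1$, so that $x^+=zx$. This yields
$$\gamma^2\Pi_K=(I-LG_K)^{\mathsf H}S(I-LG_K).$$
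Now $\det(I-LG_K)=\det(zI-\hat A_K)/\det(zI-A_K)$, and both matrices are stable. Jensen's formula therefore gives $\oint\log\det\Pi_K=\log\det(\gamma^{-2}S)$, which is the first claim.

Since $G_K(I-LG_K)^{-1}=(zI-\hat A_K)^{-1}D$, Parseval's identity gives
$$\Delta_K=\oint G_K\Pi_K^{-1}G_K^{\mathsf H}\succeq\oint G_KG_K^{\mathsf H}=\Sigma_K.\qquad∎$$

### B.2 Proof of Lemma 3.2

**A uniform bound on $G_K$.** From $E_*=0$ we get $P_*=Q+\hat A_*^\top P_*A$. Suppose $Av=zv$ and $Cv=0$ with $|z|=1$. Then $(I-z\hat A_*^\top)P_*v=0$, so $P_*v=0$ and $K^*v=0$. Thus $A_*v=zv$, which forces $v=0$. This proves the rank condition
$$|v|\lesssim|(zI-A)v|+|Cv|\qquad(|z|=1).$$
On $\mathcal K$, both $CG_K$ and $R^{1/2}KG_K$ are bounded by $\gamma$, and $(zI-A)G_K=D-BKG_K$. Hence $\|G_K\|_\infty\le c_5$ on $\mathcal K$. This step does not use Assumption 2.3.

**Compactness.** The set $\mathcal K$ is bounded, because
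$$\mu\operatorname{tr}(K^\top RK)\le\operatorname{tr}(Q_K\Sigma_K)\le n_w\gamma^2.$$
Let $v^{\mathsf H}A_K=\zeta v^{\mathsf H}$ with $|v|=1$. Then $v^{\mathsf H}G_K=v^{\mathsf H}D/(z-\zeta)$, so $|v^{\mathsf H}D|\le c_5(1-|\zeta|)$. Consequently
$$\mu\le v^{\mathsf H}\Sigma_Kv=\frac{|v^{\mathsf H}D|^2}{1-|\zeta|^2}\le c_5^2(1-|\zeta|).$$
Thus $\rho(A_K)\le1-\mu/c_5^2$ on $\overline{\mathcal K}$.

**Inward directions.** Call $P$ a certificate for $K$ if it satisfies the strict inequalities of Lemma 2.1. For a certificate, $Z=P-A_K^\top PA_K\succeq0$ and
$$\mu\operatorname{tr}Z\le\operatorname{tr}(Z\Sigma_K)=\operatorname{tr}(PW)\le n_w\gamma^2.$$
Since $P=\sum_t(A_K^\top)^tZA_K^t$, the compactness just proved shows that certificates are uniformly bounded.

Put $Y=P^{-1}$ and $C_K=[\,C^\top\ \ K^\top R^{1/2}\,]^\top$. As $\tilde P^{-1}=Y-\gamma^{-2}W$, the certificate conditions are equivalent to
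$$\begin{bmatrix}Y&YA_K^\top&YC_K^\top\\A_KY&Y-\gamma^{-2}W&0\\C_KY&0&I\end{bmatrix}\succ0.\tag{B.1}$$
This matrix is affine in $(Y,KY,\gamma^{-2})$. Choose $a>0$ such that $K^*$ has a certificate $P_\circ$ at the stricter level $\gamma/\sqrt{1+a}$. Combine the two inequalities (B.1) with weights $1-t$ and $t$. This shows that
$$K(t)=K+t(K^*-K)\big((1-t)P_\circ+tP\big)^{-1}P$$
is feasible at level $\gamma/\sqrt{1+at}$, so $\Pi_{K(t)}\succeq\frac{at}{1+at}I$.

Now let $K\to\bar K$ along a sequence whose certificates converge to some $\bar P\succeq0$. The limiting curve $\bar K(t)$ is smooth on $[0,1)$, starts at $\bar K$, and obeys the same bound. By Taylor's theorem,
$$\Pi_{\bar K}+\Pi_{\bar K}'[t\bar K'(0)]\succeq\tfrac{at}2I$$
for some small $t>0$. Take $U=t\bar K'(0)$ and $\epsilon=at/4$, and use continuity in $K$. ∎

**Matched disturbances satisfy Assumption 2.3.** Let $B=DF$, with $(A,D)$ controllable. Then $G_K=G_*\Xi_K$, where $\Xi_K=I-F(K-K^*)G_K$. By the first step above, the functions $\Xi_K$, $K\in\mathcal K$, are uniformly bounded on $|z|\ge1$. They also satisfy $\Xi_K(\infty)=I$.

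Suppose that $v_j^\top\Sigma_{K_j}v_j\to0$ for unit vectors $v_j$ and gains $K_j\in\mathcal K$. By Montel's theorem, a subsequence gives a unit vector $v$ and an analytic $\Xi$ with $v^\top G_*\Xi=0$ on $|z|>1$ and $\Xi(\infty)=I$. Hence $v^\top G_*=0$. This contradicts the controllability of $(A-DFK^*,D)$. ∎

### B.3 Proof of Proposition 3.3

By Lemma 3.2, the derivatives of $\Pi_K(e^{\mathrm i\theta})$ in $(K,\theta)$ up to second order are uniformly bounded near $\overline{\mathcal K}$.

**The margin.** Clearly $n_w\le b\le n_w/\mathfrak m$. Choose a unit vector $v$ and an angle $\theta_0$ such that $\varphi(\theta)=v^{\mathsf H}\Pi_K(e^{\mathrm i\theta})v$ satisfies $\varphi(\theta_0)=\mathfrak m$. Since $\theta_0$ minimizes $\varphi$, we have $\varphi(\theta)\le\mathfrak m+c(\theta-\theta_0)^2$. Integrating $\operatorname{tr}\Pi_K^{-1}\ge1/\varphi$ over $|\theta-\theta_0|\le\sqrt{\mathfrak m}$ gives $b\gtrsim\mathfrak m^{-1/2}$.

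**The gradient.** Lemma 3.1 gives
$$\langle\nabla\mathcal J(K),V\rangle=-\gamma^2\oint\operatorname{tr}\big(\Pi_K^{-1}\Pi_K'[V]\big),$$
so $\Gamma\lesssim b$. Inserting $\Pi_K'[U]\succeq\epsilon I-\Pi_K$ gives (3.4). Finitely many of the neighborhoods in Lemma 3.2 cover $\overline{\mathcal K}$, so (3.4) implies $b\lesssim\Gamma$. This proves (3.1).

**The Hessian.** For $\|V\|_F=1$,
$$\gamma^{-2}\nabla^2\mathcal J(K)[V,V]=\oint\big\|\Pi_K^{-1/2}\Pi_K'[V]\Pi_K^{-1/2}\big\|_F^2-\oint\operatorname{tr}\big(\Pi_K^{-1}\Pi_K''[V,V]\big).$$
The second term is $O(b)$. The first is nonnegative and at most $c\oint\operatorname{tr}\Pi_K^{-2}\le cb/\mathfrak m\lesssim b^3$. This proves (3.2).

**The two-point bound.** Convexity of $-\log\det$ gives
$$\mathcal J(K')-\mathcal J(K)\ge-\gamma^2\oint\operatorname{tr}\big(\Pi_K^{-1}(\Pi_{K'}-\Pi_K)\big).$$
Moreover,
$$\|\Pi_{K'}-\Pi_K-\Pi_K'[K'-K]\|\lesssim\|K'-K\|_F^2.$$
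This follows from Taylor's theorem for nearby pairs, and from boundedness for all other pairs. Combining the last two displays gives (3.3). ∎
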